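\documentclass[twocolumn,amssymb,amsmath]{revtex4}
\begin{document}
\title{Lyapunov spectrum of a time-delayed system under random or chaotic delay time modulation: an exact asymptotic law and a new scaling class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic slope of the Lyapunov spectrum of a scalar delay differential equation whose delay is modulated by an arbitrary stationary ergodic signal. For feedback of one sign, and for almost every feedback gain otherwise, $\lambda_m/m\to-1/\kappa$, where $\kappa$ is a sum of inverse exponents over orbits of the map $t\mapsto t-\tau(t)$. We evaluate the slope in closed form for a delay driven by the logistic map, and prove that arbitrarily weak independent pulses make it nonzero. We also construct chaotic modulations for which $\lambda_m$ is of order $-\sqrt m$. These belong to neither of the two classes known from periodic modulation.
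\end{abstract}

\maketitle

A delay that is set by a fluctuating environment, or on purpose by a chaotic signal, is neither constant nor periodic. The basic model of such delay time modulation (DTM) is
\begin{equation}
\dot x=F\bigl(x(t),x(R(t))\bigr),\qquad R(t)=t-\tau(t),
\label{model}
\end{equation}
where $R$ is called the access map. Kye {\it et al.} \cite{Kye} represented the discretized equation by finitely many coupled maps and computed Lyapunov exponents numerically from their Jacobian. This gives no law for the infinite spectrum of Eq.~(\ref{model}). Moreover, products of such Jacobians lose rank \cite{Wang}. In the example of Ref.~\cite{Kye}, three successive zero delays already leave the delayed map with at most one finite exponent.

For a constant delay the $m$-th exponent $\lambda_m$ decreases like $-\ln m$ \cite{Farmer}. Otto, M\"uller and Radons \cite{Otto,Muller} found, by finite-section arguments and simulations, that periodic delays form two classes: conservative ones keep the logarithmic law, and dissipative ones have a linear spectrum. The classification by the Lyapunov exponent of $R$ was later carried over to quasiperiodic delays \cite{Quasi} and to random and chaotic delays \cite{Valani}, where a strong reduction of the attractor dimension was observed. To our knowledge, the asymptotics of the spectrum has not been established for random or chaotic DTM. This leaves two questions: {\it what determines the slope of the spectrum when the modulation is aperiodic?} and {\it are the logarithmic and linear laws still the only ones?}

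In this paper we answer both. We represent the growth of $m$-dimensional volumes exactly by chains of interlacing times, and derive from this representation a formula for the slope that needs no periodicity, mixing or hyperbolicity assumption. We then apply the method to three kinds of modulation, the last of which has a power-law spectrum.

A perturbation of a solution of Eq.~(\ref{model}) obeys
\begin{equation}
\dot u=a(t)u(t)+b(t)u(Rt),
\label{lin}
\end{equation}
where we write $Rt$ for $R(t)$ and $R^n$ for the iterates. We assume that $(a,b,\tau)$ is a process on the whole time axis which is stationary and ergodic under integer shifts. With nonrandom constants, $a$ and $b$ are bounded, $0<\tau_-\le\tau\le\tau_+$, and $\ln R'$ is bounded and Lipschitz. In particular $\dot\tau<1$. Brackets $\langle\cdot\rangle$ denote the expectation.

For $m$ solutions put $W(s_1,\dots,s_m)=\det[u_i(s_j)]$. Let $V_m(T)$ be the supremum of $|W|$ over continuous initial functions with $|u_i|\le1$ on $[-\tau_+,0]$ and over $s_j\in[T-\tau_+,T]$. The exponents $\lambda_1\ge\lambda_2\ge\cdots$ are given by the almost sure, nonrandom limits \cite{GTQ}
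\begin{equation}
\Sigma_m=\lambda_1+\dots+\lambda_m=\lim_{T\to\infty}\frac1T\ln V_m(T).
\label{sum}
\end{equation}

We call $(Rt,t]$ a {\it window}. An orbit $\gamma=\{R^np:n\in\mathbb Z\}$ has exactly one point in each window. The orbit is {\it regular} if its future and past exponents exist and agree:
\begin{align}
\chi(\gamma)&=\lim_{t\to\infty}\frac1t\sum_{p\in\gamma\cap(0,t]}\ln R'(p)\nonumber\\
&=\lim_{t\to\infty}\frac1t\sum_{p\in\gamma\cap(-t,0]}\ln R'(p).
\end{align}
Our main result is the following. {\it The sum
\begin{equation}
\kappa=\sum_{\gamma\ {\rm regular}}\frac1{|\chi(\gamma)|}
\label{kappa}
\end{equation}
is almost surely a constant in $(0,\infty]$, and it is infinite only if some regular orbit has $\chi=0$. The spectrum satisfies
\begin{equation}
\lim_{m\to\infty}\frac{\lambda_m}{m}=-\frac1\kappa
\label{law}
\end{equation}
in each of two cases: (i) $b$ has one sign and is bounded away from zero; (ii) $b$ is arbitrary and is replaced by $b+\epsilon$, for Lebesgue almost every real $\epsilon$.} Case (ii) describes, for instance, the transverse stability of a response system coupled to a drive through the delayed difference of their states, with gain $\epsilon$.

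In the derivation, $C$ and $c$ are positive constants, and a dependence on $m$ or on a small parameter is shown by a subscript. The limit $T\to\infty$ is always taken first, and $m$ is large. Dividing $u$ by $\exp\int_0^ta$ shifts all exponents by one constant and multiplies $b$ by a factor between $c$ and $C$, so we may set $a=0$. The values of $u$ within a bounded time after $T$ are bounded linear functionals of $u$ on $[RT,T]$. Hence the limit (\ref{sum}) is unchanged if the $s_j$ are restricted to $[RT,T]$. It also bounds the growth of determinants whose initial time is earlier, or whose $s_j$ are later, by a bounded amount.

We first construct the chain representation. Let $s_1>\dots>s_m\ge Rs_1$ and $s_2\ge0$. Subtracting the second column of $W$ from the first and using Eq.~(\ref{lin}) gives
\begin{multline}
W(s_1,\dots,s_m)\\
=(-1)^{m-1}\int_{s_2}^{s_1}b(s)\,W(s_2,\dots,s_m,Rs)\,ds .
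\label{rec}
\end{multline}
The new arguments are again decreasing, and the last exceeds $Rs_2$. We can therefore iterate until the second argument falls below the initial time. This expresses $W$ as an integral over {\it chains} $s_1>s_2>\dots>s_N$ with
\begin{equation}
Rs_{i+1}<s_{i+m}<Rs_i .
\label{chain}
\end{equation}
Each new point carries a weight $(-1)^{m-1}b/R'$, and the terminal determinant is at most $C_m$ in modulus. The expansion is of Karlin--McGregor type \cite{KM}. Its positivity for one parity of $m$ corresponds to the theorem of Mallet-Paret and Nussbaum for constant delay \cite{MPN}.

Let $\nu(I)$ be the number of chain points in $I$. If $s_{i+1}\le t<s_i$, then Eq.~(\ref{chain}) gives $s_{i+m+1}<Rt<s_{i+m-1}$. Thus, away from the two ends of the chain, every window contains $m-1$ or $m$ points, and $N\le CmT$. For $I=(t,t']$, the difference $\nu(I)-\nu(RI)$ equals the difference between the counts of the windows at $t'$ and at $t$. It follows that
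\begin{equation}
|\nu(R^nI)-\nu(I)|\le|n| .
\label{flux}
\end{equation}
An interval that is being compressed can therefore lose only one point per iteration.

To obtain an upper bound on $\Sigma_m$, take a bounded function $\psi\ge0$ with $\int_{-\tau_+}^Te^\psi\le CmT$. The integral of $\prod e^{\psi(s_i)}$ over all finite decreasing sequences in $[-\tau_+,T]$ equals $\exp\int e^\psi$. Restricting it to chains bounds their total volume, and we find, for every $b$,
\begin{equation}
\Sigma_m\le Cm-\liminf_{T\to\infty}\frac1T\inf_{\rm chains}\sum_i\psi(s_i).
\label{U}
\end{equation}

For a lower bound we assume case (i) and choose the parity of $m$ so that $(-1)^{m-1}b>0$. Fix $0<\eta<1/8$. Suppose that a density $\bar\rho$, with $c_{m,\eta}\le\bar\rho\le C_{m,\eta}$, gives every window a mass in $[m-1+\eta,m-\eta]$. Let $\Phi$ be a primitive of $\bar\rho$, and for $0\le\vartheta<1$ define the boxes
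\begin{equation}
B_i=\Phi^{-1}\bigl((\vartheta-i,\vartheta-i+\eta)\bigr).
\end{equation}
If $s\in B_i$, then $\vartheta-i-m+\eta<\Phi(Rs)<\vartheta-i-m+1$, so $Rs$ lies between $B_{i+m}$ and $B_{i+m-1}$. Every choice $s_i\in B_i$ therefore satisfies Eq.~(\ref{chain}).

Evaluate $W$ in the first $m$ boxes after $T$. Start the solutions at the last time $t_0\le0$ that is the midpoint of a gap between boxes, with initial functions $(t_0-t)^{i-1}$. At decreasing arguments not exceeding $t_0$, $W$ is then a positive Vandermonde determinant. In a terminal determinant only the first argument $s$ can exceed $t_0$. Substituting $u(s)=u(t_0)+\int_{t_0}^sb(t)u(Rt)\,dt$ shows, as in Eq.~(\ref{rec}), that it is at least the Vandermonde determinant with $t_0$ in place of $s$. So all chains contribute nonnegatively, and those inside the boxes give
\begin{equation}
W\ge c_{m,\eta}\,e^{-CmT}\prod_i|B_i| .
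\end{equation}
By Jensen's inequality, $\ln|B_i|\ge\ln\eta-\eta^{-1}\int_{B_i}\bar\rho\ln\bar\rho$. Averaging over $\vartheta$ yields
\begin{equation}
\Sigma_m\ge-C_\eta m-\limsup_{T\to\infty}\frac1T\int_0^T\bar\rho\ln\bar\rho\,dt .
\label{L0}
\end{equation}

An aperiodic modulation can have arbitrarily long atypical stretches, so we build $\bar\rho$ from local pieces. Let $D=\lceil Km/\eta\rceil$ with $K$ a large constant, and let $w(t)=\max(D-|t|,0)/D^2$. Then $\sum_kw(t-k)=1$. Suppose that $\rho\le C_{m,\eta}$ is a density on $[-2D,2D]$, depending on the realization, such that
\begin{equation}
m-1+3\eta\le\int_{Rt}^t\rho\le m-3\eta
\label{mass}
\end{equation}
for all windows in this block. Let $\rho_k$ be the same construction centered at the integer $k$, and put
\begin{equation}
\bar\rho(t)=\eta/\tau_++\sum_kw(t-k)\rho_k(t).
\end{equation}
Freezing the weights over one window changes its mass by at most $Cm/D\le\eta$, and the constant term adds at most $\eta$. Hence $\bar\rho$ is admissible in Eq.~(\ref{L0}). The convexity of $x\ln^+x$ and the ergodic theorem now give
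\begin{equation}
\Sigma_m\ge-C_\eta m-\Bigl\langle\int w\,\rho\ln^+\!\rho\,dt\Bigr\rangle .
\label{L}
\end{equation}
Only a stretch of the modulation whose length is of order $m$ enters this bound.

To use Eqs.~(\ref{U}) and (\ref{L}) we need the structure of the orbits. They form a circle, namely a window with its ends identified, on which the time shift acts by random homeomorphisms. This skew product has an ergodic invariant measure whose marginal is the law of the process \cite{Arnold}. Taking it as the new probability space changes no almost sure property of $(a,b,\tau)$. It provides a {\it stationary orbit} $\gamma_0$, that is, an orbit chosen measurably and equivariantly under the shifts.

By the ergodic theorem, every stationary orbit is regular with a nonrandom exponent, and all orbits have the same number $r$ of points per unit time. Cut the circle at $\gamma_0$. By ergodicity, any two distinct stationary orbits are almost surely in a fixed order. Their distance $d_n$ near time $n$ is a positive stationary sequence. By recurrence it cannot tend to zero in either direction of time (compare Ref.~\cite{LeJan}). Since $\ln d_n$ has bounded stationary increments, $n^{-1}\ln d_n$ converges, and recurrence forces
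\begin{equation}
\ln d_n=o(|n|).
\label{sep}
\end{equation}

Suppose that no stationary orbit has $\chi=0$. We use the usual consequence of bounded distortion. If $\chi(\gamma)<0$, all short enough intervals at a point of $\gamma$ shrink to zero under $R^n$. Any interval at that point which shrinks to zero has length $\exp[-n|\chi|/r+o(n)]$, and its orbits have past exponent $\chi$. If $\chi(\gamma)>0$, the same holds for $R^{-n}$ and the future exponent.

There are then only finitely many stationary orbits $\gamma_1,\dots,\gamma_q$. Otherwise a strictly monotone sequence of them would converge to a stationary orbit. Its late members would be asymptotic to the limit in one direction of time, contrary to recurrence.

Next, the boundary on either side of the set of orbits attracted to $\gamma_j$, in its contracting direction of time, is a stationary orbit. It must be the neighbor of $\gamma_j$ on that side. If two neighbors had exponents of equal sign, an orbit between them would be asymptotic to both in the same direction, again contrary to recurrence. So the signs alternate, and $q$ is even. Every other orbit has a negative past exponent and a positive future exponent, and is not regular. With $\alpha_j=|\chi(\gamma_j)|/r$ we obtain $r\kappa=\sum_j1/\alpha_j<\infty$. This proves the assertions about $\kappa$.

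We now prove the upper bound for $\kappa<\infty$. Let $Z=\bigcup_j\gamma_j$ and
\begin{equation}
\psi(t)=\min\Bigl\{\frac m{r\kappa},\ \ln^+\frac1{{\rm dist}(t,Z)}\Bigr\},
\end{equation}
which satisfies $\int e^\psi\le CmT$. Divide the time axis into cells $I_p$, $p\in Z$, at the midpoints between consecutive points of $Z$. Each cell lies in a window, so it holds at most $m$ chain points.

Fix a small $\delta>0$. For $p\in\gamma_j$, let $R^{\pm n}$ denote iteration in the contracting direction of $\gamma_j$. Call $p$ good if $|R^{\pm n}I_p|\le e^{-n\alpha_j/(1+\delta)}$ for all $n\ge\delta m/\alpha_j$, and if no other point of $Z$ is within $2e^{-\delta m}$ of $p$. Each $p$ is good for all large $m$. By dominated convergence and the ergodic theorem, the density of bad points tends to zero as $m\to\infty$.

For $\delta m\le\ell\le m/(r\kappa)$ put $n_j=\lceil(1+\delta)\ell/\alpha_j\rceil$ and $p'=R^{\pm n_j}p$. Suppose that $p$ and $p'$ are both good. By Eq.~(\ref{flux}), the $e^{-\ell}$-neighborhood of $p'$ contains at least $\nu(I_p)-n_j$ chain points. These neighborhoods are disjoint, and the chain has at least $(m-1)rT-o(T)$ points. Summing over $p$, we see that at least
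\begin{equation}
rT\,[\,m-(1+\delta)r\kappa\ell-\delta m\,]
\end{equation}
points of any chain have $\psi\ge\ell$, uniformly in $\ell$. Integration over $\ell$ gives $\sum_i\psi(s_i)\ge Tm^2[1/(2\kappa)-C\delta]$. By Eq.~(\ref{U}),
\begin{equation}
\Sigma_m\le-\frac{m^2}{2\kappa}+o(m^2)
\label{upper}
\end{equation}
for every $b$, with an error that depends on $b$ only through $\sup|b|$. For $\kappa=\infty$ the same inequality follows from $\psi=0$.

For the matching lower bound we use two densities. The first exists for any stationary orbit. Let $p$ be its point in the window at $0$, and let
\begin{equation}
X=\max\{|\ln(R^n)'(p)|:\ |R^np|\le3D\}\le C_\eta m .
\end{equation}
Spread the mass $m-\frac12$ uniformly on $[p,p+e^{-X}m^{-2}]$ and transport it by all these $R^n$. By induction, the images have length at most $2m^{-2}$ and the derivatives stay within a factor $2$ of those at $p$, since the accumulated distortion is at most $C_\eta/m$. Every window in the block has mass $m-\frac12$, and $\rho\le2m^3e^{2X}$. Therefore $\int w\rho\ln^+\rho\le Cm(X+\ln m)$, and
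\begin{equation}
\Sigma_m\ge-C_\eta m\,(\langle X\rangle+\ln m).
\label{crude}
\end{equation}
If $\kappa=\infty$, we choose a stationary orbit with $\chi=0$. Then $\langle X\rangle=o(m)$ by bounded convergence, and Eq.~(\ref{crude}) matches Eq.~(\ref{upper}).

If $\kappa<\infty$, set
\begin{equation}
M=m-3\eta,\quad\beta_j=\frac{\alpha_j}{1-7\eta},\quad L=\frac M{(1-7\eta)r\kappa},
\end{equation}
so that $\sum_jL/\beta_j=M$. Along each $\gamma_j$ define
\begin{equation}
Y_{Rp}=Y_p-\ln R'(p)+\chi(\gamma_j)/r,
\label{Y}
\end{equation}
with $Y_p=2\eta m$ in the window at $0$. Consider the event that, within $[-3D,3D]$, all $Y_p$ lie in $[\eta m,3\eta m]$ and the points of $Z$ are more than $e^{-\eta m/2}$ apart. By regularity and Eq.~(\ref{sep}), its probability tends to one. Outside this event we use the first density, which contributes $o(m^2)$ to the expectation in Eq.~(\ref{L}).

On the event, we attach to each $p\in\gamma_j$ a cluster of mass $L/\beta_j$ with density
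\begin{equation}
\rho(t)=\frac1{\beta_j|t-p|},\qquad e^{-Y_p-L}\le|t-p|\le e^{-Y_p}.
\end{equation}
It is placed only to the left of $p$ if $\chi(\gamma_j)<0$, and only to the right if $\chi(\gamma_j)>0$.

To check Eq.~(\ref{mass}), compare $\rho$ with the measure that puts the whole mass of each cluster at its point $p$. That measure gives every window the mass $M$. If $\Delta$ is the difference of the two distribution functions, then $\int_{Rt}^t\rho=M+\Delta(t)-\Delta(Rt)$. Both $\Delta$ terms vanish unless $t$ is within $Ce^{-\eta m}$ of some $p$, on the side of its cluster, and this $p$ is unique.

For such $t$ put $z=-\ln|t-p|-Y_p$ and $G(z)=\min\{L,\max(z,0)\}/\beta_j$. Then $\Delta(t)=G(z)$ for a left cluster and $\Delta(t)=-G(z)$ for a right cluster. By Eq.~(\ref{Y}), the value of $z$ at $Rt$ is $z-\chi(\gamma_j)/r+o(1)$. Thus $\Delta(t)-\Delta(Rt)$ equals
\begin{align}
&G(z)-G(z+\alpha_j+o(1))&&\text{(left)},\nonumber\\
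&G(z-\alpha_j+o(1))-G(z)&&\text{(right)}.
\end{align}
Both lie in $[-1+6\eta,0]$, which proves Eq.~(\ref{mass}).

On a cluster, $\int\rho\ln^+\rho\le(L/\beta_j)(L/2+3\eta m+C)$. Stationarity gives $\langle\sum_{p\in\gamma_j}w(p)\rangle=r$, and the variation of $w$ over a cluster is exponentially small. Hence the expectation in Eq.~(\ref{L}) is at most $rML/2+C\eta m^2+o(m^2)$. Letting $m\to\infty$ and then $\eta\to0$, and recalling Eq.~(\ref{upper}), we obtain
\begin{equation}
\Sigma_m/m^2\to-1/(2\kappa)
\label{quad}
\end{equation}
along the chosen parity.

Convergence along any sequence $m_k\to\infty$ with $m_{k+1}/m_k\to1$ implies Eq.~(\ref{law}). Indeed, the exponents decrease, so $\lambda_m$ lies between their averages over index ranges close to $[(1-\delta)m,m]$ and $[m,(1+\delta)m]$ with ends in the sequence. By Eq.~(\ref{quad}), these averages are $-(m/\kappa)(1\mp\delta/2)+o(m)$. This completes case (i).

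For case (ii) we use an elementary form of Herman's subharmonicity argument \cite{Herman}. Let $J$ be a bounded interval of gains that contains one with $b+\epsilon\ge1$. For any $\epsilon_1\in J$ and complex $\zeta$,
\begin{equation}
\frac1{|J|}\int_J\ln|\epsilon-\zeta|\,d\epsilon\ge\ln|\epsilon_1-\zeta|-3 .
\label{root}
\end{equation}
If ${\rm dist}(\zeta,J)\ge|J|$, this holds because $|\epsilon_1-\zeta|\le2|\epsilon-\zeta|$. Otherwise $|\epsilon_1-\zeta|\le2|J|$, while the left side is at least $\ln(|J|/2e)$.

By the method of steps, $W$ is a polynomial in $\epsilon$ of degree at most $CmT$. Choose initial functions and times for which $|W|\ge V_m(T)/2$ at $\epsilon_1$, and apply Eq.~(\ref{root}) to each root. Since $T^{-1}\ln V_m(T)$ is bounded above uniformly on $J$, Fatou's lemma shows that the mean of $\Sigma_m(\epsilon)$ over $J$ is at least $\Sigma_m(\epsilon_1)-Cm$. With $\Sigma_m^*=\sup_J\Sigma_m$, this reads
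\begin{equation}
\frac1{|J|}\int_J[\Sigma_m^*-\Sigma_m(\epsilon)]\,d\epsilon\le Cm .
\end{equation}
For $m_k=2\lfloor e^{\sqrt k}\rfloor+1$ and any $H>0$, the series $\sum_km_k^{-H}$ converges. Hence, for almost every $\epsilon\in J$,
\begin{equation}
\Sigma_{m_k}(\epsilon)=\Sigma_{m_k}^*-o(m_k^{1+H}).
\label{ae}
\end{equation}
For odd $m$, $\Sigma_m^*$ satisfies Eq.~(\ref{quad}), by case (i) and the uniformity of Eq.~(\ref{upper}). Since $m_{k+1}/m_k\to1$, Eq.~(\ref{law}) is proved.

As a first example, take the driving signal of Ref.~\cite{Kye}, $y_{n+1}=4y_n(1-y_n)$, with its invariant arcsine distribution. Let $v(t)=y_n$ on $[n,n+\frac12]$, interpolate linearly in between, and set
\begin{equation}
\tau(t)=1+\frac A{2\pi}v(t)\sin2\pi t,\qquad0<A\le0.9 .
\end{equation}
The kinks of $v$ occur at zeros of the sine, and $|\dot\tau|\le A\sqrt{1+\pi^{-2}}<1$, so our assumptions hold. The sets $\mathbb Z$ and $\mathbb Z+\frac12$ are stationary orbits, with $R'=1-Ay_n$ and $R'=1+Ay_n$ respectively. Along any other orbit the fractional part is strictly monotone, so no other orbit is stationary. Averaging over the arcsine distribution gives
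\begin{equation}
\chi_\pm=2\ln\frac{1+\sqrt{1\pm A}}2,\qquad
\frac{\lambda_m}m\to-\frac{\chi_+|\chi_-|}{\chi_++|\chi_-|}.
\end{equation}
For $A=0.9$ the slope is about $-0.245$, whereas the Lyapunov exponent of the access map is $\chi_-\approx-0.837$. The repelling orbit, which typical iterates of $R$ do not see, supplies the larger part of $\kappa$.

As a second example, take independent pulses,
\begin{equation}
\tau(t)=\tau_0+y_n\,g(t-n),\qquad n\le t<n+1 .
\end{equation}
Here $g\in C^2[0,1]$ is positive in $(0,1)$, and $g=g'=0$ at both ends. The $y_n$ are independent, identically distributed, not constant, and small enough for our assumptions. {\it If $\tau_0>1$ is not an integer, then $\kappa<\infty$. In cases (i) and (ii) the spectrum is therefore asymptotically linear, however weak the modulation is.} This agrees with the finding of Ref.~\cite{Valani} that short-time correlated delays are almost always dissipative.

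To prove it, represent an orbit by its point $x$ in $(-\tau_0,0]$, regarded as a circle. One unit of time acts by a $C^1$ diffeomorphism $f_{y_0}$. On the arc $E=(-\tau_0,1-\tau_0)$ it is $x\mapsto R^{-1}x-1$, and elsewhere it is the rotation by $-1$. If $\kappa=\infty$, a stationary orbit with $\chi=0$ yields an ergodic invariant measure of these random maps with zero exponent.

We apply the invariance principle \cite{IP} in the form given in Sec.~3 of Ref.~\cite{Malicet}. It concerns $C^1$ circle diffeomorphisms $f_\omega$ with bounded $\ln|f'_\omega|$ over a possibly noninvertible measure-preserving map $\theta$. It states that the conditional measures of an ergodic invariant measure with nonnegative exponent satisfy $\mu_{\theta\omega}=(f_\omega)_*\mu_\omega$. For the one-sided shift, this says that the law of $x$ given $(y_n)_{n\ge-k}$ is the same for all $k\ge0$. So the law of $x$ given the whole sequence depends only on $(y_n)_{n\ge0}$. The same argument for the inverse maps shows that it depends only on $(y_n)_{n<0}$. By independence it is a fixed measure $\mu$, preserved by $f_y$ and $f_{y'}$ for some $y<y'$.

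The map $f_y^{-1}f_{y'}$ preserves $E$ and moves all its points to the right, so $\mu(E)=0$. The support of $\mu$ is then invariant under the rotation by $-1$ and avoids an open arc of length one. On a circle of length $\tau_0$ this is possible only if $\tau_0$ is an integer, which proves the claim.

The third example shows what can happen when $\kappa=\infty$. Let $v$ be a stationary ergodic signal, uniformly Lipschitz with $|v|\le1$, and put $S(t)=\int_0^tv$. Suppose that, for some $0<H<1$ and all large integers $n$,
\begin{gather}
\bigl\langle\max_{0\le t\le n}|S(t)|\bigr\rangle\le Cn^H,\nonumber\\
{\rm Prob}\bigl(|S(n)|\ge c_0n^H\bigr)\ge c_0>0 .
\label{hurst}
\end{gather}
Let $\phi$ be the continuous solution of $\tan\pi\phi=e^{S(t)}\tan\pi t$ that fixes the multiples of $\frac12$. It is increasing, since
\begin{equation}
\phi'(t)=\frac{e^{S}\,[1+(v/2\pi)\sin2\pi t]}{\cos^2\pi t+e^{2S}\sin^2\pi t}.
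\label{phi}
\end{equation}
Define the delay by $\phi(Rt)=\phi(t)-1$. Then $R$ maps each interval between consecutive multiples of $\frac12$ onto its translate by $-1$, so $\frac12<\tau<\frac32$, and
\begin{equation}
\ln|\tan\pi R^nt|=\ln|\tan\pi t|+S(t)-S(R^nt).
\label{walk}
\end{equation}
Only increments of $S$ enter, so $\tau$ is stationary. For the same reason we may normalize $S$ to vanish near any given time in Eq.~(\ref{phi}), which shows that $\ln R'$ is bounded and Lipschitz. {\it In cases (i) and (ii), this delay gives
\begin{equation}
c\,m^H\le-\lambda_m\le C\,m^H
\label{power}
\end{equation}
for all large $m$.}

For the proof, note that $\mathbb Z$ is a stationary orbit with $\ln R'(n)=S(n)-S(n-1)$. With $\eta$ fixed, Eqs.~(\ref{crude}) and (\ref{hurst}) give $\Sigma_m\ge-Cm^{1+H}$ along one parity in case (i). By Eq.~(\ref{ae}), the same holds along $m_k$ in case (ii).

For the opposite bound put $n=\lfloor m/8\rfloor$ and $\ell=c_0n^H/2-1$. Let $\psi=\ell$ within distance $e^{-\ell}$ of the multiples of $\frac12$, and $\psi=0$ elsewhere. Let $N_k$ count the chain points in the window $(k,k+1]$ at which $\psi=\ell$. The rest of this window consists of two intervals, on which $\bigl|\ln|\tan\pi t|\bigr|\le\ell$.

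If $|S(k)-S(k-n)|\ge2\ell+2$, then by Eq.~(\ref{walk}) $R^n$ maps both intervals into the set where $\psi=\ell$. Equation (\ref{flux}) then gives
\begin{equation}
N_k+N_{k-n}\ge m-1-2n\ge m/2 .
\end{equation}
Such $k$ have frequency at least $c_0$. So every chain has $\sum_i\psi(s_i)\ge c_0\ell mT/4-o(T)$, and Eq.~(\ref{U}) yields $\Sigma_m\le-cm^{1+H}$. Finally,
\begin{equation}
\frac{\Sigma_{m'}-\Sigma_m}{m'-m}\le\lambda_m\le\frac{\Sigma_m}m ,
\end{equation}
where we take $m'\in[2m,3m]$ among the indices for which the lower bound holds. This proves Eq.~(\ref{power}).

The logistic map itself realizes $H=\frac12$. Let $v$ interpolate the values $1-2y_n=\cos2^n\varphi$ linearly, with $\varphi$ uniform on $[0,2\pi]$. These values are bounded reversed martingale differences of variance $\frac12$. Doob's inequality gives the first condition in Eq.~(\ref{hurst}). The martingale bound $\langle S(n)^4\rangle\le Cn^2$ and the Paley--Zygmund inequality give the second. For this chaotic DTM, $\lambda_m$ is therefore of order $-\sqrt m$.

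In conclusion, we have obtained the asymptotic slope of the Lyapunov spectrum under arbitrary stationary ergodic DTM. It depends on the delay alone, and the attracting and repelling orbits of the access map enter it on equal terms. When the slope vanishes, fluctuations along neutral orbits can produce a power law, so the two classes of periodic delays do not exhaust the aperiodic ones. The results concern scalar equations with $\dot\tau<1$, and they describe the tail of the spectrum rather than its leading exponents. For a particular feedback that changes sign we have proved the upper bounds on $\Sigma_m$, while the matching lower bounds are established for almost every gain.

\end{document}
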